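# Automatic Convexity Without Finite Codimension or Compactness

Claude

*Autonomous unpublished manuscript*

*Let $F$ be a closed face of $K\cap H$, where $K$ is closed and convex and $H$ is a closed subspace. Akemann and Weaver proved that $F$ generates a closed face of $K$ when $H$ has finite codimension. In Part I we allow every closed $H$. For compact $K$, the generated face is closed exactly when its image modulo $H$ is closed. A companion criterion holds for all closed convex sets in a Banach space precisely when the space is reflexive.*

*In Part II we extend their Lyapunov convexity theorem from projections to arbitrary self-adjoint elements. In a non-atomic von Neumann algebra, finitely many normal functionals map the unitary orbit of such an element onto a convex set, with no closure taken. In Part III we show that this fails for normal elements, and that a $\mathrm{II}_1$ factor has property $\Gamma$ if and only if all its weak\* closed unitary orbits are convex.*

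Since Lindenstrauss's proof of Lyapunov's theorem [Li], many convexity results have been obtained by studying the faces of a compact convex set; see [AA]. Akemann and Weaver [AW] added linear constraints to this method by means of two intersection theorems. The algebraic one has since been extended to intersections of two convex sets; see Weis [We] and Scott [Sc, Theorem 6.2]. We know of no extension of the topological one, which an example in [AW] shows can fail in infinite codimension.

The applications in [AW] include Westwick's convexity theorem for the $c$-numerical range of a matrix [Wes] and a Lyapunov theorem for projections. The later results we know for self-adjoint elements of non-atomic factors involve closures. Dykema and Skoufranis [DS] treat the $c$-numerical range of the norm closed orbit in a $\mathrm{II}_1$ factor. Akemann and Sherman, as reported in [Sh, Section 4], showed that the weak\* closed orbit is convex in factors of type II and III. Sherman asked when such closures are convex in general, and knew of no counterexample in a non-atomic factor. In $B(\mathcal H)$, for self-adjoint trace class $c$, Loreaux and Patnaik [LP] proved convexity of the orbit-closed $c$-numerical range, and Zhao [Z] recently removed the closure.

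**NOTATION:** $X$ is a real Hausdorff locally convex space. For a subset $F$ of a convex set $K$, $G(K,F)$ is the smallest face of $K$ containing $F$. For a von Neumann algebra $N$, $N_{sa}$ is its self-adjoint part and $U(c)$ is the unitary orbit of $c\in N$. A *normal map* is a weak\* continuous linear map $\Psi:N_{sa}\to\mathbb R^n$.

Two known results will be used repeatedly.

**[AW, Algebraic Intersection Theorem and its proof].** Let $H$ be an affine subspace and $F$ a face of $K\cap H$. Then $G(K,F)\cap H=F$ and $G(K,F)=\bigcup_{v\in F}G(K,v)$. A point $x\in K$ lies in $G(K,F)$ if and only if
$$\frac{\varepsilon x+y}{1+\varepsilon}\in F\quad\text{for some }y\in K,\ \varepsilon>0. \tag{1}$$
In that case any smaller $\varepsilon>0$ also works.

**Lyapunov's theorem.** If $N$ is non-atomic, $\Psi$ is a normal map and $t\in[0,1]$, then $\Psi(p)=t\Psi(1)$ for some projection $p$. (Apply the classical theorem in a maximal abelian subalgebra.)

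Part I treats the intersection problem, and Parts II and III can be read independently of it. A unitary orbit need not be closed, so in Part II we replace the Krein–Milman theorem by the following way of showing that a point $y$ lies in $\Psi(U(c))$.

**Procedure for Orbits.**

1. Bound each linear combination of the coordinates of $\Psi$ on the orbit.
2. If $y$ attains one of the bounds, split the algebra into corners and drop one coordinate.
3. Otherwise reach $y$ by a norm convergent product of unitaries.

## PART I: THE SHARP INTERSECTION THEOREMS

Let $K\subset X$ be closed and convex, $H$ a closed affine subspace, and $F$ a nonempty closed face of $K\cap H$. Translate so that $0\in F$. Let $q:X\to X/H$ be the quotient map, and put
$$G=G(K,F),\qquad V=\operatorname{span}q(G).$$

Call $K$ *tame* if it is the union of an increasing sequence of compact convex sets $K_m$, such that a convex subset of $K$ is closed whenever it meets every $K_m$ in a closed set. Compact convex sets are tame. By the Krein–Šmulian theorem, so are closed convex sets in a dual Banach space with the weak\* topology. This covers all closed convex sets in a reflexive space, since passing to the weak topology does not change closures of convex sets.

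**Sharp Intersection Theorem.**

(a) If $K$ is tame, then $G$ is closed if and only if $q(\overline G)\subset V$. If $K$ is compact, then $G$ is closed if and only if $q(G)$ is closed.

(b) For any closed convex $K$, the face $G$ is closed if $V$ is finite dimensional, or if $X$ is a Fréchet space and $V$ is closed.

The first case of (b) is the Topological Intersection Theorem of [AW]. The hypothesis in the second case is modelled on the Attouch–Brezis condition in convex duality [AB]. We begin with a standard category argument.

**LEMMA 1.** If a nonempty compact convex set $C$ is covered by a sequence of closed symmetric convex sets $D_m$, then $\varepsilon C\subset D_m$ for some $m$ and $\varepsilon>0$.

*Proof.* By Baire's theorem some $D_m$ contains a relative neighborhood of a point $x_0\in C$. Since $C$ is bounded, $(1-\theta)x_0+\theta C\subset D_m$ for some $\theta\in(0,1)$. Average with $-(1-\theta)x_0\in D_m$. ∎

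*Proof of the theorem.* Define
$$Z=\{(x,y)\in K\times K:\tfrac12(x+y)\in F\},\qquad T(x,y)=q(x).$$
The set $Z$ is closed, convex and contained in $G\times G$. Interchanging the coordinates preserves $Z$ and changes the sign of $T$ on it, so $T(Z)$ is symmetric. If $x\in G$ and (1) holds with $\varepsilon\le1$, then $(\varepsilon x,y)\in Z$, because $0\in F$. Hence $V=\bigcup_m mT(Z)$.

(a) Necessity is clear in both statements, and closedness of $q(G)$ implies $q(\overline G)\subset V$. So assume this inclusion. We may suppose $0\in K_1$. Put $Z_m=Z\cap(K_m\times K_m)$. The compact symmetric convex sets $mT(Z_m)$ cover $V$. Given $j$, Lemma 1 yields $m$ and $\varepsilon>0$ with
$$\varepsilon\, q(\overline G\cap K_j)\subset T(Z_m).$$
Let $x_\alpha\to x$ with $x_\alpha\in G\cap K_j$. Choose $y_\alpha\in G\cap K_m$ with $q(y_\alpha)=-\varepsilon q(x_\alpha)$. Then $(\varepsilon x_\alpha+y_\alpha)/(1+\varepsilon)\in G\cap H=F$. A subnet of $(y_\alpha)$ converges in $K$, and $F$ is closed, so (1) gives $x\in G$. Thus every $G\cap K_j$ is closed, and so is $G$.

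(b) Let $x\in\overline G$. As $V$ is closed, $q(x)\in V$. Choose $\varepsilon>0$ with $-2\varepsilon q(x)\in T(Z)$. Then $-\varepsilon q(x)$ lies in the algebraic interior of $T(Z)$ in $V$. Write it as $T(z)$ with $z=(y,y')\in Z$.

The image under $T$ of any relative neighborhood of $z$ in $Z$ is a neighborhood of $T(z)$ in $V$. When $\dim V<\infty$, this holds because the image of a convex relative neighborhood is convex and absorbing about $T(z)$. In the other case it is the open mapping theorem of Ursescu [U], which makes exactly this assertion for a continuous linear map between Fréchet spaces, a closed convex $Z$, and $T(z)$ in the algebraic interior of $T(Z)$. We apply it to $T:T^{-1}(V)\to V$.

Consequently there are $x_1,y_1\in G$, arbitrarily close to $x,y$, with $q(y_1)=-\varepsilon q(x_1)$. As before $(\varepsilon x_1+y_1)/(1+\varepsilon)\in F$, and (1) follows by taking limits. ∎

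**COROLLARY 2.** Let $K,L\subset X$ be closed and convex, let $F$ be a nonempty closed face of $K\cap L$, and put $D=G(K,F)-G(L,F)$. If $K$ and $L$ are compact, then $G(K,F)$ and $G(L,F)$ are both closed if and only if $D$ is closed. If $X$ is Fréchet, both are closed whenever $\operatorname{span}D$ is closed.

*Proof.* Intersect $K\times L$ with the diagonal of $X\times X$. If $x\in G(K,v)$ and $y\in G(L,w)$ with $v,w\in F$, then $(x,y)\in G(K\times L,(u,u))$ for $u=(v+w)/2$. So the diagonal copy of $F$ generates the face $G(K,F)\times G(L,F)$. Apply the theorem with $q(x,y)=x-y$. ∎

Next we determine when no condition on the face is needed, first for fixed $H$ and then for fixed $K$. The first proof adapts the example in [AW].

**THEOREM 3.** For a closed linear subspace $H\ne\{0\}$ of $X$ the following are equivalent.

(i) For each closed bounded convex $K$, every closed face of $K\cap H$ generates a closed face of $K$.

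(ii) For each such $K$, every closed face of $K\cap H$ is the intersection of $H$ with a closed face of $K$.

(iii) Every bounded subset of $X$ has finite dimensional image in $X/H$.

If $X$ is metrizable, these hold exactly when $H$ has finite codimension.

*Proof.* We already have (iii) ⇒ (i) ⇒ (ii). Suppose that $B$ is bounded, symmetric and convex, and that $q(B)$ is infinite dimensional. Inductively choose $x_n\in B/n$ and continuous functionals $f_n$ vanishing on $H$, with $f_m(x_n)=\delta_{mn}$. Fix $0\ne z\in H$. Let $K$ be the closed convex hull of the countable compact set
$$\{0,z\}\cup\{z+x_n:n\ge1\}\cup\{-(z+x_n)/n:n\ge1\}.$$
Each $w\in K$ is the barycenter of a probability measure on this set. If $a_n,b_n$ are the masses at $z+x_n$ and $-(z+x_n)/n$, then $f_n(w)=a_n-b_n/n$. For $w\in H$ these two terms therefore cancel, so $K\cap H=[0,z]$. A closed face of $K$ containing $0$ contains each $z+x_n$, hence $z$. So (ii) fails for $F=\{0\}$.

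The last assertion holds because any sequence in a metrizable $X$ can be rescaled to a bounded one. ∎

**THEOREM 4.** For a compact convex $K$ the following are equivalent.

(i) For each closed affine $H$, every closed face of $K\cap H$ generates a closed face of $K$.

(ii) For each such $H$, every closed face of $K\cap H$ is the intersection of $H$ with a closed face of $K$.

(iii) $G(K,v)$ is closed for every $v\in K$.

*Proof.* Clearly (i) implies (ii). Suppose $y\in\overline{G(K,v)}\setminus G(K,v)$, and let $H$ be the line through $v$ and $y$. Then $v$ is an endpoint of $K\cap H$, but every closed face of $K$ containing $v$ contains $y$. So (ii) implies (iii).

Assume (iii), and suppose that some $G=G(K,F)$ as in (i) is not closed. The sets $G_m=K\cap((m+1)F-mK)$ are compact subsets of $G$. Pick $x_m\in G\setminus G_m$, say $x_m\in G(K,v_m)$ with $v_m\in F$. Put $v=\sum2^{-m}v_m\in F$ and translate $v$ to $0$. The compact set $C=G(K,0)$ contains every $v_m$, hence every $x_m$. It is covered by the sets $m(K\cap-K)$, so Lemma 1 gives $-C/m\subset K$ for large $m$. Then $x_m\in G_m$, a contradiction. ∎

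**EXAMPLE.** In every nonreflexive Banach space there are $K,H,F$, with $K$ closed and bounded, for which $q(G)$ is compact and $G$ is not closed. Thus the first criterion in (a) holds for all closed convex subsets of a Banach space exactly when the space is reflexive.

By Singer and Pełczyński (see [Pe]), a nonreflexive space has a bounded basic sequence $(e_k)_{k\ge0}$ and a continuous functional $g$ with $g(e_k)=1$ for all $k$. Put $z=e_0$, $y_k=e_{2k}$ and $x_k=e_{2k-1}/k$. Let $H$ be the closed span of $z$ and the $y_k$. Let $K$ consist of the sums
$$\alpha z+\sum a_k(z+x_k)+\sum b_k(y_k-x_k)$$
whose coefficients are nonnegative and add to $1$.

To see that $K$ is closed, take a convergent sequence in it. Pass to a subsequence on which each $a_k$, each $b_k$, and $\alpha+\sum a_k$ converge. The $x$-parts converge in norm because $x_k\to0$, hence so do the $y$-parts. Applying $g$ shows that $\sum b_k$ loses no mass in the limit. Any mass lost by $\sum a_k$ is absorbed into $\alpha$.

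The section $K\cap H$ is given by $a_k=b_k$ for all $k$. On it the $z$-coordinate equals $(1+\alpha)/2$, so the condition $\alpha=0$ defines a closed face $F$. Each point of $K$ with $\alpha=0$ lies in $G$: average it with the point obtained by exchanging $(a_k)$ and $(b_k)$. Therefore
$$q(G)=q(K)=\Big\{\sum c_kq(x_k):\sum|c_k|\le1\Big\},$$
which is compact. But $z=\lim(z+x_k)$ lies in $\overline G\cap H$ and not in $F$. ∎

## PART II: A LYAPUNOV THEOREM FOR UNITARY ORBITS

**NOTATION:** Write $\chi_B(x)$ for spectral projections and put $e_s(x)=\chi_{(s,\infty)}(x)$. For a countable $S\subset\mathbb R$ and $c\in N_{sa}$, let $U_S(c)$ be the set of $x\in N_{sa}$ for which some $v\in N$ satisfies
$$v^*v=\chi_{\mathbb R\setminus S}(c),\qquad vv^*=\chi_{\mathbb R\setminus S}(x),\qquad vc=xv.$$
Thus $U_\emptyset(c)=U(c)$, while $U_{\{0,1\}}(0)$ is the set of all projections.

**Orbit Convexity Theorem.** Let $N$ be a non-atomic von Neumann algebra, $c\in N_{sa}$, and $\Psi:N_{sa}\to\mathbb R^n$ a normal map. Then $\Psi(U(c))$ is convex. More generally, $\Psi(U_S(c))$ is convex for every countable $S$.

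Until the last proof of this part, $N$ is a $\sigma$-finite factor of type II or III. In type II, $\tau$ is a faithful normal semifinite trace. In type III, put $\tau(0)=0$ and $\tau(p)=\infty$ for projections $p\ne0$. In both cases projections are equivalent exactly when $\tau$ agrees on them. Also, any countable family of values of $\tau$ with sum $\tau(1)$ is realized by a partition of $1$.

Splitting into corners can change the multiplicities of eigenvalues, so the induction needs a stronger statement. Put $\operatorname{cont}(a)=1-\sum_s\chi_{\{s\}}(a)$. Write $a\approx b$ if some partial isometry from $\operatorname{cont}(a)$ to $\operatorname{cont}(b)$ intertwines $a$ and $b$. Fix $t\in(0,1)$. Call $c$ a *mixture* of $a$ and $b$ if $a\approx b\approx c$ and
$$\tau(\chi_B(c))=(1-t)\tau(\chi_B(a))+t\tau(\chi_B(b)) \tag{2}$$
for all singletons $B$. Then (2) holds for all Borel sets. If $a\approx b$, the preceding facts about $\tau$ show that mixtures exist and form a single unitary orbit.

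**PROPOSITION 5.** Let $0\le a,b\le1$ and $a\approx b$. For every normal map $\Psi$ there is a mixture $x$ of $a$ and $b$ with $\Psi(x)=\Psi((1-t)a+tb)$.

We start with step 1. Let $\varphi=\varphi_+-\varphi_-$ be a self-adjoint normal functional, let $\pi_\pm$ be the supports of $\varphi_\pm$, and put $|\varphi|=\varphi_++\varphi_-$. Write $[\varphi,x]$ for the functional $y\mapsto\varphi(xy-yx)$. For a projection $e$ and for $0\le c\le1$, define
$$m_\varphi(e)=\sup\varphi(U(e)),\qquad M_\varphi(c)=\int_0^1m_\varphi(e_s(c))\,ds.$$
The formulas below show that the integrand is measurable. Both quantities are 1-Lipschitz in $\varphi$. Recall also that $x=\int_0^1e_s(x)\,ds$ when $0\le x\le1$.

In type III all projections $e\ne0,1$ are unitarily equivalent, so $m_\varphi(e)=\|\varphi_+\|$ for these $e$.

In type II write $\varphi=\tau(h\,\cdot)$ and $g_\eta=\chi_{(\eta,\infty)}(h)$. For a projection $f$ put
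$$\alpha_\eta(f)=\tau(f^\perp g_\eta f^\perp),\qquad\beta_\eta(f)=\tau(fg_\eta^\perp f).$$
Then
$$\tau(h_+)-\varphi(f)=\int_0^\infty\alpha_\eta(f)\,d\eta+\int_{-\infty}^0\beta_\eta(f)\,d\eta, \tag{3}$$
and
$$\begin{aligned}\alpha_\eta(f)-\beta_\eta(f)&=\tau(g_\eta)-\tau(f)&&(\eta>0),\\ \beta_\eta(f)-\alpha_\eta(f)&=\tau(g_\eta^\perp)-\tau(f^\perp)&&(\eta<0).\end{aligned} \tag{4}$$
In (4) the first term on each side is finite. Since $\alpha=(\alpha-\beta)_++\min(\alpha,\beta)$, we obtain
$$\varphi(f)=\mu(f)-\int_{\mathbb R}\min(\alpha_\eta(f),\beta_\eta(f))\,d\eta, \tag{5}$$
where $\mu$ is the unitary invariant
$$\mu(f)=\tau(h_+)-\int_0^\infty(\tau(g_\eta)-\tau(f))_+\,d\eta-\int_{-\infty}^0(\tau(g_\eta^\perp)-\tau(f^\perp))_+\,d\eta.$$

Call a maximal abelian subalgebra *adapted* if it contains every $g_\eta$ and $\tau$ is semifinite on it. Such an algebra is non-atomic. Any finite partition $(P_j)$ of $1$ commuting with $\varphi$ lies in an adapted algebra. Indeed, $\chi_{(\varepsilon,\infty)}(|h|)$ is finite for $\varepsilon>0$, and each $P_j\chi_{\{0\}}(h)$ is a sum of finite projections.

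The next lemma is a form of Ky Fan's maximum principle.

**LEMMA 6.** In type II, $m_\varphi(e)=\mu(e)$, and the supremum defining $m_\varphi(e)$ may be taken within any adapted algebra $\mathcal A$.

*Proof.* By (5), $m_\varphi(e)\le\mu(e)$, with equality for $e=0,1$. Let $e\ne0,1$.

If $\tau(e)<\tau(\pi_+)$, choose $\eta>0$ and a projection $f\in\mathcal A$ with $g_\eta\le f\le\chi_{[\eta,\infty)}(h)$ and $\tau(f)=\tau(e)<\infty$. Then $f\in U(e)$. It is comparable with every $g_{\eta'}$, so the integral in (5) vanishes. The case $\tau(e^\perp)<\tau(\pi_-)$ is symmetric.

In the remaining case $\mu(e)=\tau(h_+)$. For $\varepsilon>0$, split $g_{-\varepsilon}-g_\varepsilon$ in $\mathcal A$ into pieces of traces $\tau(e)-\tau(g_\varepsilon)$ and $\tau(e^\perp)-\tau(g_{-\varepsilon}^\perp)$. Adding $g_\varepsilon$ to the first piece gives $f\in U(e)\cap\mathcal A$ with $g_\varepsilon\le f\le g_{-\varepsilon}$. As $\varepsilon\to0$, $\varphi(f)\to\tau(h_+)$. ∎

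Step 2 is the analysis of equality.

**LEMMA 7.** Let $c$ be a mixture of $a$ and $b$, where $0\le a,b\le1$, and put $d=(1-t)a+tb$. Then $\varphi(d)\le M_\varphi(c)$. If equality holds, there is a countable partition $r_0,r_1,\dots$ of $1$, commuting with $a$ and $b$, such that

- $ar_0=br_0$;
- for $j\ge1$, $ar_j\approx br_j$ in $r_jNr_j$;
- for $j\ge1$, the restriction of $\varphi$ to $r_jNr_j$ is zero, or else $\tau(r_j)<\infty$ and it is a multiple of $\tau$.

*Proof.* First let $N$ be of type III. By (2), $e_s(c)=0$ exactly when $e_s(a)=e_s(b)=0$, and likewise with $1$ in place of $0$. For all other $s$ we have $m_\varphi(e_s(c))=\|\varphi_+\|$. Integration gives the inequality.

A projection $f$ has $\varphi(f)=\|\varphi_+\|$ only if $\pi_+\le f\le\pi_-^\perp$. So equality forces $e_s(a)\pi_\pm=e_s(b)\pi_\pm\in\{0,\pi_\pm\}$ for almost every $s$. Hence $a\pi_\pm=b\pi_\pm$ is a scalar multiple of $\pi_\pm$. Take $r_0=\pi_++\pi_-$ and $r_1=1-r_0$, noting that $r_1$ dominates $\operatorname{cont}(a)$ and $\operatorname{cont}(b)$.

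Now let $N$ be of type II. Put $\bar\alpha=(1-t)\alpha_\eta(e_s(a))+t\alpha_\eta(e_s(b))$, and define $\bar\beta$ in the same way. Average (3) and (4), and use (2) and Lemma 6. The derivation of (5) then gives
$$M_\varphi(c)-\varphi(d)=\int_0^1\!\!\int_{\mathbb R}\min(\bar\alpha,\bar\beta)\,d\eta\,ds\ge0.$$
Suppose this is zero. For almost every $(s,\eta)$, the projections $e_s(a),e_s(b)$ are either both above $g_\eta$ or both below it. This is trivial for $s\notin[0,1)$, and strong right continuity extends it to all $(s,\eta)$. The function
$$\zeta(s)=\inf\{\eta:g_\eta\le e_s(a)\text{ and }g_\eta\le e_s(b)\}\in[-\infty,\infty]$$
is nondecreasing, and
$$\chi_{(\zeta(s),\infty)}(h)\le e_s(x)\le\chi_{[\zeta(s),\infty)}(h)\qquad(x=a,b). \tag{6}$$
Let $r_j$, $j\ge1$, be the eigenprojections of $h$, with eigenvalues $\eta_j$, and put $r_0=1-\sum_{j\ge1} r_j$. By (6), these commute with $a$ and $b$, and $ar_0=br_0$. On $r_jNr_j$ we have $\varphi=\eta_j\tau$, and $\tau(r_j)<\infty$ if $\eta_j\neq0$.

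Fix $j\ge1$. Choose $l\le l'$ in $[-\infty,\infty]$ so that $\zeta<\eta_j$ to the left of $l$, $\zeta=\eta_j$ on $(l,l')$, and $\zeta>\eta_j$ to the right of $l'$. Then (6) gives
$$\chi_{(l,l')}(x)\le r_j\le\chi_{[l,l']}(x)\qquad(x=a,b).$$
Thus $\operatorname{cont}(x)r_j=\operatorname{cont}(x)\chi_{(l,l')}(x)$. A partial isometry implementing $a\approx b$ therefore restricts to one implementing $ar_j\approx br_j$. ∎

Step 3 takes three lemmas. It uses second order variations whose first order term vanishes, an idea familiar from openness criteria in control theory [AgS]. Here the gain must be uniform over the orbit.

**LEMMA 8.** Let $(P_j)$ be a finite partition of $1$ commuting with $\varphi$, let $e$ be a sum of some of the $P_j$, and let $\varepsilon>0$. There are finitely many mutually orthogonal projections $p_l\le e^\perp$ and $q_l\le e$, each under a single $P_j$, such that $p_l\sim q_l$ and
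$$\sum_l(\varphi(p_l)-\varphi(q_l))>m_\varphi(e)-\varphi(e)-\varepsilon.$$

*Proof.* For $e=0,1$ take the empty family. Assume $e\ne0,1$.

In type III the $P_j$ commute with $\pi_\pm$. Put $p=e^\perp\pi_+$ and $q=e\pi_-$, so that $\varphi(p)-\varphi(q)=m_\varphi(e)-\varphi(e)$. If $p$ or $q$ is zero, replace it by a nonzero projection with small $|\varphi|$-value, lying under a $P_j$ on the same side. Split $p$ and $q$ into the same number of nonzero pieces, each under a single $P_j$.

In type II take an adapted $\mathcal A$ containing the $P_j$. Choose $f\in U(e)\cap\mathcal A$ with $\varphi(f)>m_\varphi(e)-\varepsilon/2$. Put $p=fe^\perp$ and $q=ef^\perp$, so that $\varphi(p)-\varphi(q)=\varphi(f)-\varphi(e)$. If $e$ or $e^\perp$ is finite, then $\tau(p)=\tau(q)<\infty$.

If both are infinite, first shrink $p,q$ to finite projections in $\mathcal A$ at small cost. Then enlarge the one of smaller trace, within $e^\perp$ or $e$ respectively, until the traces agree. This also has arbitrarily small cost, since $\mathcal A$ offers infinitely many orthogonal choices for the added piece.

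In either case, non-atomicity of $\mathcal A$ lets us split $p,q$ into pieces of matching traces subordinate to $(P_j)$. ∎

For a self-adjoint contraction $k$ put $L_kx=kxk-\frac12(k^2x+xk^2)$. Note that $\|L_kx\|\le2\|x\|$.

**LEMMA 9.** Let $\Psi$ be a normal map, $\|\varphi\|\le1$, $0\le c\le1$ and $\gamma>0$. Suppose that $x_m\in U(c)$ satisfy $\varphi(x_m)\le M_\varphi(c)-8\gamma$ and $\|[\varphi,x_m]\|\to0$. Then for infinitely many $m$ there is a self-adjoint contraction $k$ with
$$\Psi(i[k,x_m])=0,\qquad\varphi(L_kx_m)\ge\gamma^2.$$

*Proof.* The hypotheses force $8\gamma\le1$. Pass to a subsequence along which the measures $\nu_m(B)=|\varphi|(\chi_B(x_m))$ on $[0,1]$ converge weak\* to some $\nu$.

If $s$ is not an atom of $\nu$, then
$$\|[\varphi,e_s(x_m)]\|\to0. \tag{7}$$
Indeed, $\|[\varphi,f(x_m)]\|\to0$ for polynomials $f$, hence for continuous $f$. Take a continuous $0\le f\le1$ agreeing with $\chi_{(s,\infty)}$ off $[s-\theta,s+\theta]$. The Cauchy–Schwarz inequality gives
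$$\|[\varphi,f(x_m)-e_s(x_m)]\|\le2\nu_m([s-\theta,s+\theta])^{1/2}.$$
Let $m\to\infty$ and then $\theta\to0$ to obtain (7).

The uniformly bounded functions
$$F_m(s)=m_\varphi(e_s(c))-\varphi(e_s(x_m))-\nu_m([s-\gamma,s+\gamma])$$
have integral at least $6\gamma$ over $[0,1]$. By the reverse Fatou inequality, there is an $s\in(0,1)$, not an atom of $\nu$, with $F_m(s)>5\gamma$ for infinitely many $m$. Choose points $s_0<\dots<s_J$, including $s$, with $s_0<0$, $s_J>1$ and gaps at most $\gamma^2/2$, none of them an atom of $\nu$.

For one of these indices $m$, write
$$x=x_m,\quad P_j=\chi_{(s_{j-1},s_j]}(x),\quad x'=\sum s_jP_j,\quad\varphi'=\sum\varphi(P_j\,\cdot\,P_j).$$
Then $\|x-x'\|\le\gamma^2/2$. By (7), $\|\varphi-\varphi'\|\le\sum\|[\varphi,P_j]\|<\gamma/2$ if $m$ is large. Apply Lemma 8 to $\varphi'$ and $e_s(x)$ with $\varepsilon=\gamma/2$. Since $\varphi'=\varphi$ on elements commuting with all the $P_j$, we get
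$$\sum_l(\varphi(p_l)-\varphi(q_l))>4\gamma+\nu_m([s-\gamma,s+\gamma]).$$

Let $\sigma_l>0$ be the value of $x'$ on $q_l$ minus its value on $p_l$. If $\sigma_l\le\gamma/2$, both projections lie under $\chi_{[s-\gamma,s+\gamma]}(x)$. Such pairs therefore contribute at most $\nu_m([s-\gamma,s+\gamma])$ in total. Discard them, and also the pairs with $\varphi(p_l)\le\varphi(q_l)$.

For each remaining pair choose a partial isometry $v_l$ from $p_l$ to $q_l$. Then $k=\sum(v_l+v_l^*)$ is a self-adjoint contraction and $L_kx'=\sum\sigma_l(p_l-q_l)$. Hence $\varphi(L_kx')\ge2\gamma^2$ and $\varphi(L_kx)\ge\gamma^2$, whatever the choice of the $v_l$.

Finally, apply Lyapunov's theorem with $t=1/2$ to the normal map
$$w\mapsto\Psi(i[v_lw+wv_l^*,x])$$
on $(p_lNp_l)_{sa}$. It gives a projection $r$ such that this map vanishes at $w_l=2r-p_l$, a self-adjoint unitary of $p_lNp_l$. Replacing each $v_l$ by $v_lw_l$ makes $\Psi(i[k,x])=0$. ∎

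**LEMMA 10.** Let $0\le c\le1$ and $y\in\mathbb R^n$, and put $\varphi_\lambda=\lambda\cdot\Psi$. If $\lambda\cdot y<M_{\varphi_\lambda}(c)$ for every unit vector $\lambda$, then $y\in\Psi(U(c))$.

*Proof.* Rescale so that $|\Psi(x)|\le\|x\|$. By compactness there is $\gamma>0$ with $\lambda\cdot y\le M_{\varphi_\lambda}(c)-9\gamma$ for all unit $\lambda$.

We claim there is $\kappa\in(0,1)$ with the following property. Whenever $|\lambda|=1$, $x\in U(c)$ and $\varphi_\lambda(x)\le\lambda\cdot y$, some self-adjoint contraction $k$ satisfies one of

(A) $\varphi_\lambda(i[k,x])\ge\kappa$;

(B) $\Psi(i[k,x])=0$ and $\varphi_\lambda(L_kx)\ge\kappa$.

Otherwise take counterexamples $(\lambda_m,x_m)$ for constants $\kappa_m\to0$, with $\lambda_m\to\lambda$. Failure of (A) gives $\|[\varphi_\lambda,x_m]\|\to0$. Also $\varphi_\lambda(x_m)\le M_{\varphi_\lambda}(c)-8\gamma$ for large $m$. Lemma 9 now contradicts the failure of (B).

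Let $x\in U(c)$ with $\rho=|y-\Psi(x)|>0$, and put $\lambda=(y-\Psi(x))/\rho$. Then $\rho=\lambda\cdot y-\varphi_\lambda(x)<M_{\varphi_\lambda}(c)-\varphi_\lambda(x)\le1$. Choose $k$ as in the claim. Set $\varepsilon=\kappa^2/64$ and $\theta=\varepsilon\rho$. Put $w=e^{i\theta k}$ in case (A), and $w=e^{i\sqrt\theta\,k}$ in case (B). In both cases $\|w-1\|\le\sqrt\theta$, and Taylor's formula gives
$$\Psi(wxw^*)=\Psi(x)+\theta z+R,\qquad|z|\le2,\quad\lambda\cdot z\ge\kappa,\quad|R|\le2\theta^{3/2}.$$
Here $z$ is $\Psi(i[k,x])$ or $\Psi(L_kx)$ respectively. Therefore
$$|y-\Psi(wxw^*)|\le\rho-\theta\kappa+2\theta^2/\rho+2\theta^{3/2}\le(1-\varepsilon\kappa/2)\rho.$$
Iterate from $x=c$, stopping if $y$ is reached. The errors decay geometrically, so the numbers $\|w-1\|$ are summable. The products of the unitaries converge in norm to a unitary $u$ with $\Psi(ucu^*)=y$. ∎

*Proof of Proposition 5.* Write $\Psi=(\varphi_1,\dots,\varphi_n)$. We induct on $n$, for all $\sigma$-finite factors of type II or III at once. The case $n=0$ is trivial. Let $c$ be a mixture and $d=(1-t)a+tb$. By Lemma 7, $\varphi_\lambda(d)\le M_{\varphi_\lambda}(c)$ for all unit $\lambda$. If these inequalities are all strict, Lemma 10 finishes the proof.

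Otherwise rotate coordinates so that equality holds for $\varphi_n$, and take $(r_j)$ from Lemma 7. For each nonzero $r_j$ with $j\ge1$, induction gives a mixture $x_j$ of $ar_j$ and $br_j$ in $r_jNr_j$ with $\varphi_l(x_j)=\varphi_l(dr_j)$ for $l<n$. This also holds for $l=n$, by (2) and the last assertion of Lemma 7. Put $x=ar_0+\sum x_j$. Adding the partial isometries and the identities (2) over the corners shows that $x$ is a mixture of $a$ and $b$. By normality, $\Psi(x)=\Psi(d)$. ∎

*Proof of the Orbit Convexity Theorem.* Let $N$ be any non-atomic algebra, $a,b\in U_S(c)$, and $d=(1-t)a+tb$ with $0<t<1$. After an affine change of the spectral variable, assume $0\le a,b\le1$. We need $x\in U_S(a)$ with $\Psi(x)=\Psi(d)$. The algebra $N$ is a direct sum of factors of type II or III and an algebra with non-atomic center. By normality it suffices to treat each summand.

If the center is non-atomic, Lyapunov's theorem gives a central projection $z$ with $\Psi((b-a)z)=t\Psi(b-a)$. Take $x=a(1-z)+bz$.

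If $N$ is a factor, let $v$ implement $b\in U_S(a)$. Choose a countable group of unitaries whose span contains $a,b,v$. Let $r$ be the supremum of the conjugates, under this group, of the support of $\sum|\varphi_l|$. We may assume $r\ne0$. Then $rNr$ is a $\sigma$-finite factor of type II or III, $r$ commutes with $a,b,v$, and $\Psi(y)=\Psi(ryr)$ for all $y$. In $rNr$ we have $ar\approx br$, and the eigenvalues outside $S$ have equal multiplicities. So the mixture $x_0$ given by Proposition 5 lies in $U_S(ar)$. Take $x=x_0+a(1-r)$. ∎

## PART III: APPLICATIONS TO NUMERICAL RANGES AND CLOSED ORBITS

**COROLLARY 11.** Under the hypotheses of the Orbit Convexity Theorem, let $f_1,\dots,f_k$ be normal functionals and $z_1,\dots,z_k$ scalars. Then
$$\{\Psi(x):x\in U_S(c),\ f_j(x)=z_j\text{ for }1\le j\le k\}$$
is convex. If $\tau$ is a normal tracial state and $b_1,\dots,b_n\in N$, then the joint $c$-numerical range
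$$\{(\tau(ucu^*b_1),\dots,\tau(ucu^*b_n)):u\text{ unitary}\}\subset\mathbb C^n$$
is convex.

*Proof.* For the first statement, append the real and imaginary parts of the $f_j$ to $\Psi$ and take a slice of the resulting convex set. For the second, apply the theorem to the real and imaginary parts of the functionals $\tau(\,\cdot\,b_j)$. ∎

**COMMENT.** The case $c=0$, $S=\{0,1\}$ is the convexity statement in [AW, Theorem 4]. Compactness, which holds there, is lost for orbits. In a $\mathrm{II}_1$ factor, if $c'$ lies in the norm closure of $U(c)$ but not in $U(c)$, then $\tau(xc')=\tau(c^2)-\frac12\|x-c'\|_2^2$ does not attain its supremum on $U(c)$.

**COROLLARY 12.** For a von Neumann algebra $N$, the set $\Psi(U(c))$ is convex for all $c\in N_{sa}$ and all normal maps $\Psi$ if and only if every minimal projection of $N$ is central.

*Proof.* Under this condition $N$ is the sum of a non-atomic algebra and an abelian one, and orbits in the latter are points. Conversely, a noncentral minimal projection $p$ has an orthogonal unitary conjugate $p'$. Let $\Psi$ be compression to $(p+p')N(p+p')\cong M_2$. Every element of $\Psi(U(p))$ has rank at most one, whereas $\Psi((p+p')/2)$ has rank two. ∎

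It remains to see whether $c$ must be self-adjoint. For matrices, Westwick [Wes] found a counterexample with spectrum $\{0,1,i\}$. The same spectrum gives one without atoms.

**THEOREM 13.** Let $N$ be a $\mathrm{II}_1$ factor. Let $c\in N$ be normal with spectrum $\{0,1,i\}$, each eigenprojection having trace $1/3$.

(a) If $N$ has separable predual, some weak\* continuous real-linear map $N\to\mathbb R^3$ sends $U(c)$ onto a nonconvex set.

(b) The following are equivalent: $N$ has property $\Gamma$; the weak\* closure of every unitary orbit in $N$ is convex; the weak\* closure of $U(c)$ is convex.

*Proof.* Write $N=M_3(Q)$, and let $\tau$ be the tracial state of $Q$. Fix positive invertible $A,B\in Q$ and put $\xi=(A,1,B)^T$. Every $x\in U(c)$ is $p+iq$, where $p=\operatorname{Re}x$ and $q=\operatorname{Im}x$ are orthogonal projections. Let $z,z'$ be the second entries of the columns $p\xi,q\xi$. Define a weak\* continuous real-affine map $\ell=(\ell_1,\ell_2,\ell_3)$ by
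$$\begin{aligned}
\ell_1(x)&=\tau(p_{33})+\tau(q_{11})+\tau(\xi^*(1-p-q)\xi),\\
\ell_2(x)&=\tau(p_{22}+q_{22})-\operatorname{Re}\tau\big(z(1+A^2)^{-1}+z'(1+B^2)^{-1}\big),\\
\ell_3(x)&=\operatorname{Re}\tau(z).
\end{aligned}$$
For $\delta\in\{0,1\}$, take $p,q$ to be the range projections of $(A,\delta,0)^T$ and $(0,1-\delta,B)^T$. They are orthogonal and have trace $1/3$ in $N$. Direct substitution gives $\ell(p+iq)=(0,0,\delta)$.

We claim that if $\ell_1(x)=\ell_2(x)=0$, then $z$ is a projection commuting with $A$ and $B$. The three terms of $\ell_1$ are nonnegative, so each vanishes. This gives
$$p\xi=(A,z,0)^T,\qquad q\xi=(0,1-z,B)^T.$$
From $pq=0$ we get $z^*(1-z)=0$, so $z$ is a projection. Put $R=(1+A^2)^{-1}$ and $Y=p\,(0,1,0)^T-p\xi Rz$. Then
$$0\le Y^*Y=p_{22}-2zRz+zR(A^2+z)Rz=p_{22}-zRz-zR(1-z)Rz.$$
Take traces, and do the same for $q$. We obtain
$$\ell_2(x)\ge\|(1-z)(1+A^2)^{-1}z\|_2^2+\|z(1+B^2)^{-1}(1-z)\|_2^2,$$
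which proves the claim.

(a) By Popa [Po], $Q$ contains a hyperfinite $\mathrm{II}_1$ subfactor with trivial relative commutant. That subfactor has two self-adjoint generators, which we shift to obtain $A$ and $B$. The claim forces $z\in\{0,1\}$. So $(0,0,1/2)\notin\ell(U(c))$, and the linear part of $\ell$ is the required map.

(b) Suppose $N$ lacks property $\Gamma$. Then so does $Q$. Shen and Shi [SS] proved that a $\mathrm{II}_1$ factor has $\Gamma$ as soon as each single element commutes arbitrarily well, in $\|\cdot\|_2$, with trace zero unitaries. So there are $y\in Q$ and $\varepsilon>0$ with $\|[y,u]\|_2>\varepsilon$ for every trace zero unitary $u\in Q$. Let $A,B$ be positive invertible scalar translates of $\operatorname{Re}y,\operatorname{Im}y$.

If the weak\* closure of $U(c)$ were convex, there would be $x_m\in U(c)$ with $\ell(x_m)\to(0,0,1/2)$. Apply the claim to $(x_m)\in M_3(Q^\omega)$, where $Q^\omega$ is a tracial ultrapower. It gives a projection $z\in Q^\omega$ of trace $1/2$ commuting with $y$. Represent $z$ by projections $z_m\in Q$ of trace $1/2$. The unitaries $2z_m-1$ contradict the choice of $y$.

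Conversely, suppose $N$ has $\Gamma$. By Dixmier [D] there is a net of projections $p_\alpha$ of trace $1/2$ with $\|[p_\alpha,y]\|_2\to0$ for every $y\in N$. Its weak\* cluster points are central, so $p_\alpha\to1/2$ weak\*. Given $x\in N$ and a unitary $u=e^{ik}$ with $k\in N_{sa}$, put $w_\alpha=\exp(ip_\alpha kp_\alpha)$. Then
$$\|w_\alpha xw_\alpha^*-p_\alpha uxu^*-(1-p_\alpha)x\|_2\to0,$$
so $w_\alpha xw_\alpha^*\to(x+uxu^*)/2$ weak\*. Thus the closure of any orbit contains the midpoint of any two points of that orbit. The closure is therefore midpoint convex, and hence convex. ∎

## References

[AA] C. Akemann and J. Anderson, *Lyapunov Theorems for Operator Algebras*, Mem. Amer. Math. Soc. 94 (1991), no. 458.

[AB] H. Attouch and H. Brezis, Duality for the sum of convex functions in general Banach spaces, in *Aspects of Mathematics and its Applications*, North-Holland, 1986, 125–133.

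[AgS] A. Agrachev and Yu. Sachkov, *Control Theory from the Geometric Viewpoint*, Springer, 2004.

[AW] C. Akemann and N. Weaver, Automatic convexity, *J. Convex Anal.* 10 (2003), 275–284. Numbering follows arXiv:math/0105156.

[D] J. Dixmier, Quelques propriétés des suites centrales dans les facteurs de type $\mathrm{II}_1$, *Invent. Math.* 7 (1969), 215–225.

[DS] K. Dykema and P. Skoufranis, Numerical ranges in $\mathrm{II}_1$ factors, arXiv:1503.05766.

[Li] J. Lindenstrauss, A short proof of Liapounoff's convexity theorem, *J. Math. Mech.* 15 (1966), 971–972.

[LP] J. Loreaux and S. Patnaik, Convexity of the orbit-closed $C$-numerical range and majorization, arXiv:2009.01300.

[Pe] A. Pełczyński, A note on the paper of I. Singer "Basic sequences and reflexivity of Banach spaces", *Studia Math.* 21 (1962), 371–374.

[Po] S. Popa, On a problem of R. V. Kadison on maximal abelian \*-subalgebras in factors, *Invent. Math.* 65 (1981), 269–281.

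[Sc] M. S. Scott, Convexity from order: a theory of faces and generalized separation, arXiv:2609.05775.

[Sh] D. Sherman, Divisible operators in von Neumann algebras, arXiv:math/0611364.

[SS] J. Shen and R. Shi, Reducible operators in non-$\Gamma$ type $\mathrm{II}_1$ factors, arXiv:1907.00573.

[U] C. Ursescu, Multifunctions with convex closed graph, *Czechoslovak Math. J.* 25 (1975), 438–441.

[We] S. Weis, A note on faces of convex sets, arXiv:2404.00832.

[Wes] R. Westwick, A theorem on numerical range, *Linear and Multilinear Algebra* 2 (1975), 311–315.

[Z] G. Zhao, Stochastic operator algebras: intrinsic cumulant geometry, arXiv:2606.29292.
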